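\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{variant}[theorem]{Variant}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{propositionalpha}[theoremalpha]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\lra}{\longrightarrow}
\newcommand{\noi}{\noindent}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frakm}{\mathfrak{m}}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Image}{Im}

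\begin{document}

\title{A short proof of the Lazarsfeld--Lee syzygy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

This note gives a short proof of the theorem of Lazarsfeld and Lee \cite{LL} that bounds the order of vanishing of the syzygies of a multiplier ideal. The idea is to read their result as a Brian\c con--Skoda theorem for the module of syzygies itself.

Fix a smooth complex variety $X$ of dimension $d$, a non-zero ideal sheaf $\frb \subseteq \OO_X$ and a real number $c>0$. If $\mu : X' \lra X$ is any log resolution of $\frb$, with $\frb \cdot \OO_{X'} = \OO_{X'}(-F)$, then the \textit{multiplier ideal} of these data is
\[
\JJ(\frb^c) \ = \ \mu_* L, \qquad \text{where} \quad L \ = \ \OO_{X'}\big(K_{X'/X} - \lfloor cF \rfloor\big).
\]
The only property of this construction that we need is \textit{local vanishing}, which says that $R^i\mu_* L = 0$ for $i>0$ \cite[9.4.1, 9.4.4]{PAG}.\footnote{Real $c$ causes no difficulty, since $\lfloor cF \rfloor$ does not change when $c$ is replaced by a slightly larger rational number.}

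Multiplier ideals are integrally closed, and on a surface the converse holds locally, by work of Favre--Jonsson \cite{FJ} and Lipman--Watanabe \cite{LW}. Lazarsfeld and Lee found an obstruction in higher dimensions. Let $(\OO,\frakm)$ be the local ring of a closed point $x \in X$, take a minimal free resolution
\[
\cdots \lra R_2 \xrightarrow{\ u_2\ } R_1 \xrightarrow{\ u_1\ } R_0 \xrightarrow{\ \pi\ } \JJ \lra 0
\]
of the stalk $\JJ = \JJ(\frb^c)_x$, and put $\Syz_p = \Image(u_p) \subseteq R_{p-1}$. A \textit{minimal $p^{\text{th}}$ syzygy} is an element of $\Syz_p$ lying outside $\frakm \cdot \Syz_p$.

\begin{theoremalpha}[Lazarsfeld--Lee] \label{ThmA}
For every $p \ge 1$,
\[
\Syz_p \, \cap \ \frakm^{d+1-p} R_{p-1} \ \subseteq \ \frakm \cdot \Syz_p .
\]
That is, each minimal $p^{\text{th}}$ syzygy of $\JJ$ has an entry of order at most $d-p$.
\end{theoremalpha}

The proof in \cite{LL} starts from the exactness of the Skoda complex, which is built from the auxiliary ideals $\JJ(\frakm^k \frb^c)$. From this one deduces that the map $\Tor_p(\frakm^{d-p}\JJ,\CC) \to \Tor_p(\JJ,\CC)$ is zero. The longest step then lifts a syzygy of high order to the first of these groups, by a zig-zag through a double complex with control of the order at each stage. The treatment of first syzygies in \cite[Theorem 3.17]{Course} follows the same plan, as do the extensions to singular varieties \cite{LLS} and to plurisubharmonic weights \cite{Kim}.

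The present proof uses no Skoda complex, no Tor groups and no lifting. It rests on one formal statement. We write $\Gamma$ for global sections, and call a sheaf \textit{acyclic} if its higher cohomology vanishes.

\begin{propositionalpha} \label{PropB}
Let $Y \to \Spec A$ be a birational morphism of integral Noetherian schemes, and let $\fra = (h_1,\ldots,h_r) \subseteq A$ be an ideal such that $\fra \cdot \OO_Y = \OO_Y(-E)$ for a Cartier divisor $E$. Let $G = (G^0 \to \cdots \to G^p)$ be a complex of acyclic vector bundles on $Y$ whose sections form an exact sequence
\[
0 \lra Z \lra \Gamma(G^0) \lra \cdots \lra \Gamma(G^p) \lra 0 .
\]
Then $Z \cap \Gamma\big(G^0(-rE)\big) \subseteq \fra Z$.
\end{propositionalpha}

\noi To get Theorem \ref{ThmA} we take $\fra = \frakm$, pull the resolution of $\JJ$ back to $X'$, and allow $R_i$ a pole of order $i$ along $E$. The poles do not change the cohomology, so $Z = \Syz_p$. The exponent in the theorem then appears as $d-(p-1)$: the number of generators of $\frakm$, less the order of the pole on $R_{p-1}$.

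The method behind Proposition \ref{PropB} is borrowed. It is the argument of Ma, McDonald, R.G.\ and Schwede for their derived Brian\c con--Skoda theorem \cite{MMRS}, with a complex in place of $\OO_Y$. The twisted Koszul complex that it uses is classical \cite[\S 9.6.C]{PAG}, and the device of killing a Koszul class in an exact subcomplex is already in \cite{LL}. What appears to be new is the resolution with poles.

Section 1 contains the whole proof. Section 2 recovers the refinements given in \cite{LL} and strengthens two results of \cite{LLS}.

\section{Proofs}

\begin{proof}[Proof of Proposition \ref{PropB}]
Let $K$ be the Koszul complex over $A$ on $h_1,\ldots,h_r$, with $K_j$ placed in cohomological degree $-j$. As the $h_i$ are sections of $\OO_Y(-E)$, the complex $K \otimes \OO_Y$ has the subcomplex
\[
K' \ : \quad K_r \otimes \OO_Y \lra K_{r-1} \otimes \OO_Y(-E) \lra \cdots \lra K_0 \otimes \OO_Y(-rE).
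\]
On an affine open set where $E$ has equation $t$, this is isomorphic to the Koszul complex on the functions $h_i/t$, which generate the unit ideal. So $K'$ is locally split exact, and hence the total complex $K' \otimes G$ is exact. Now compare cohomology of sections with hypercohomology:
\begin{equation} \label{square}
\begin{CD}
H^n\big(\Gamma(K' \otimes G)\big) @>{\alpha}>> H^n\big(K \otimes \Gamma(G)\big) \\
@VVV @VV{\cong}V \\
0 = \HH^n(Y, K' \otimes G) @>>> \HH^n(Y, K \otimes G).
\end{CD}
\end{equation}
The right-hand map is an isomorphism because the terms of $K \otimes G$ are acyclic. Therefore $\alpha = 0$ for every $n$.

Take $n=0$. Since $Z \to \Gamma(G)$ is a quasi-isomorphism and $K$ is a bounded free complex, the target of $\alpha$ is $H^0(K \otimes Z) = Z/\fra Z$. An element $\sigma \in Z \cap \Gamma(G^0(-rE))$ is a section of $K'_0 \otimes G^0$ killed by both differentials, and $\alpha$ sends its class to $\sigma \bmod \fra Z$. Thus $\sigma \in \fra Z$.
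\end{proof}

We pass to Theorem \ref{ThmA}. An ideal of $\OO$ has projective dimension less than $d$, so $\Syz_p = 0$ for $p \ge d$, and we may assume that $1 \le p \le d-1$. Let $\beta : B \to X$ be the blow-up of $x$, with exceptional divisor $E_0 \cong \PP^{d-1}$. Choose the log resolution to factor as $\mu = \beta \circ \nu$, and set
\[
E \ = \ \nu^* E_0, \qquad Y \ = \ X' \times_X \Spec \OO .
\]
Then $\frakm \cdot \OO_Y = \OO_Y(-E)$, and cohomology on $Y$ computes the stalks at $x$ of the direct images $R^i\mu_*$. In particular, $L$ is acyclic on $Y$ by local vanishing, and $\Gamma(L) = \JJ$. We also need a standard computation.

\begin{lemma} \label{poles}
For $0 \le k \le d-1$, the bundle $\OO_Y(kE)$ is acyclic and $\Gamma(\OO_Y(kE)) = \OO$.
\end{lemma}

\begin{proof}
A proper birational morphism $f : V \to W$ of smooth complex varieties satisfies $Rf_*\OO_V = \OO_W$ \cite[Theorem 5.10]{KM}. Applying this to $\nu$, with the projection formula, we may compute on $B$. Applying it to $\beta$ gives the case $k=0$. For $1 \le k \le d-1$, the cokernel $\OO_{\PP^{d-1}}(-k)$ of $\OO_B((k-1)E_0) \subseteq \OO_B(kE_0)$ has no cohomology in any degree, so the lemma follows by induction on $k$.
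\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
By minimality the entries of each $u_i$ lie in $\frakm$, so they are sections of $\OO_Y(-E)$. The entries of $\pi$ are sections of $L$. Hence these same matrices define a complex $G$ on $Y$, in degrees $0,\ldots,p$:
\[
R_{p-1} \otimes \OO_Y\big((p-1)E\big) \xrightarrow{u_{p-1}} \cdots \xrightarrow{u_2} R_1 \otimes \OO_Y(E) \xrightarrow{u_1} R_0 \otimes \OO_Y \xrightarrow{\pi} L .
\]
By Lemma \ref{poles} and local vanishing its terms are acyclic, and its sections form the exact sequence
\[
0 \lra \Syz_p \lra R_{p-1} \lra \cdots \lra R_0 \lra \JJ \lra 0 .
\]
Every element of $\frakm^{d+1-p}R_{p-1}$ is a section of
\[
R_{p-1} \otimes \OO_Y\big(-(d+1-p)E\big) \ = \ G^0(-dE).
\]
As $\frakm$ has $d$ generators, Proposition \ref{PropB} with $\fra = \frakm$ gives the theorem.
\end{proof}

\section{Examples and Complements}

Poles of higher order give the sharper inequality of \cite[Variant 2.4]{LL}.

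\begin{variant}
Suppose that $\JJ$ has a minimal $p^{\text{th}}$ syzygy lying in $\frakm^a R_{p-1}$, and for $1 \le i < p$ let $\varepsilon_i$ be the least order of an entry of $u_i$. Then
\[
a + \varepsilon_1 + \cdots + \varepsilon_{p-1} \ \le \ d-1 .
\]
\end{variant}

\begin{proof}
Put $s_i = \varepsilon_1 + \cdots + \varepsilon_i$, with $s_0 = 0$. Then $s_{p-1} \le d-1$: for $p \ge 2$ this is the case $p-1$ of the statement, applied to a column of $u_{p-1}$. So Lemma \ref{poles} lets us form $G$ with $R_i$ twisted by $s_iE$ in place of $iE$. If $a + s_{p-1} \ge d$, the given syzygy is a section of $G^0(-dE)$, and Proposition \ref{PropB} contradicts its minimality.
\end{proof}

\begin{remark} \label{Koszul}
Theorem B of \cite{LL} also follows from \eqref{square}. Given a non-zero ideal $\fra = (h_1,\ldots,h_r) \subseteq \OO$, choose $\mu$ so that $\fra \cdot \OO_Y$ is invertible, and let $G$ be the single bundle $L$. For $0 \le p \le r$, a Koszul cycle in $K_p \otimes \fra^{r-p}\JJ$ is a cycle of $\Gamma(K' \otimes L)$. Since $\alpha = 0$, it is a boundary in $K \otimes \JJ$, as that theorem asserts. The case $\fra = \frakm$ is \cite[Corollary C]{LL}. \qed
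\end{remark}

From now on $X$ is only assumed to be normal, and $\Delta$ is an effective $\mathbf{Q}$-divisor with $K_X + \Delta$ $\mathbf{Q}$-Cartier. The multiplier ideal $\JJ$ is then the stalk at $x$ of $\mu_* L$, where
\[
L \ = \ \OO_{X'}\big( \lceil K_{X'} - \mu^*(K_X+\Delta) - cF \rceil \big),
\]
and one still has $R^i\mu_*L = 0$ for $i>0$ \cite[9.4.17]{PAG}. When $(X,\Delta)$ is Kawamata log terminal, Lazarsfeld, Lee and Smith showed that no minimal first syzygy of $\JJ$ lies in $\frakm^{2d-1}R_0$ \cite[Corollary B]{LLS}. Such singularities are rational, and our argument lowers the exponent to $d$.

\begin{variant} \label{rational}
If $X$ has a rational singularity at $x$, then no minimal first syzygy of $\JJ$ lies in $\frakm^d R_0$.
\end{variant}

\begin{proof}
The hypothesis says that $\OO_Y$ is acyclic, with $\Gamma(\OO_Y) = \OO$. Choose $\mu$ so that $\frakm \cdot \OO_Y$ is invertible, and let $\fra$ be a reduction of $\frakm$ with $d$ generators. Then $\fra \cdot \OO_Y = \frakm \cdot \OO_Y$, and Proposition \ref{PropB} applies to the complex $R_0 \otimes \OO_Y \to L$.
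\end{proof}

\begin{example} \textbf{(The exponent $d$ is sharp).}
For $d \ge 2$ the cone $x_0^d + \cdots + x_d^d = 0$ in $\CC^{d+1}$ has a rational singularity at its vertex. Blowing up the vertex gives a log resolution with $K_{X'/X} = 0$, so $\JJ(\frakm) = \frakm$. The syzygy $(x_0^{d-1},\ldots,x_d^{d-1})$ among the $x_i$ has order $d-1$. It is minimal because, unlike the homogeneous syzygies of lower degree, it does not hold in the polynomial ring. \qed
\end{example}

Theorem A of \cite{LLS} is the case $p=1$ of our last statement, and the authors ask there about higher syzygies. Lemma \ref{poles} is no longer available, but a count of degrees can be used instead. The translation into Tor with which the proof begins is standard (cf.\ \cite{EH}).

\begin{variant}
Assume that $\OO$ is Cohen--Macaulay, and let $\frc = (z_1,\ldots,z_d)$ be generated by a system of parameters. For $1 \le p \le d$, no minimal $p^{\text{th}}$ syzygy of $\JJ$ lies in $\frc^{d+1-p}R_{p-1}$.
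\end{variant}

\begin{proof}
Put $a = d+1-p$. It suffices to show that the natural map
\[
\rho : \Tor_p(\JJ, \OO/\frc^a) \lra \Tor_p(\JJ, \OO/\frc)
\]
is zero. Indeed, if $u_p(e) \in \frc^a R_{p-1}$ then $e$ defines a class on the left, and $\rho = 0$ gives $e \in \frc R_p + \Image(u_{p+1})$, whence $u_p(e) \in \frc \cdot \Syz_p$.

Being Cohen--Macaulay, $\OO$ is flat over the polynomial ring $S = \CC[z_1,\ldots,z_d]$. So $\rho$ is induced by $\varphi \otimes_S \JJ$, where $\varphi : P \to K$ is a degree-preserving comparison map from the minimal graded resolution of $S/(z)^a$ to the Koszul resolution of $S/(z)$. By minimality $P_p$ is generated in degrees at least $a+p-1 = d$, while $K_p$ is generated in degree $p$. Hence the entries of $\varphi_p$ lie in $(z)^{d-p}$, and the image of $\rho$ is represented by cycles in $K_p \otimes \frc^{d-p}\JJ$. These are boundaries by Remark \ref{Koszul}, which did not use smoothness.
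\end{proof}

\end{document}
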